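\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\V}{\bm V}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Exact fluctuations on critical long-range percolation]{Exact laws of the iterated logarithm for heat kernels and exit times on the critical long-range percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact order of the almost sure fluctuations of the on-diagonal heat kernel, the mean exit time and the volume of resistance balls on one-dimensional critical long-range percolation. If $\delta$ is the resistance exponent, then the lower and upper envelopes of $t^{1/(1+\delta)}p_t(x,x)$ are deterministic constant multiples of $(\log\log t)^{-1}$ and $(\log\log t)^{(1-\delta)/(1+\delta)}$. For the normalized exit time and volume they are multiples of $(\log\log r)^{-(1-\delta)/\delta}$ and $\log\log r$. We also find all six tail probabilities up to constants in the exponent.
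\end{abstract}
\maketitle

\section{Introduction}

On many critical random graphs, the return probability of a random walk decays like a power of time, but does not stay within constant factors of that power. The standard example is the incipient infinite cluster on a regular tree. Barlow and Kumagai \cite{BK06} showed that there $t^{2/3}p_t(0,0)$ lies eventually between two powers of $\log\log t$, and that a negative power is needed along a sequence of times. Related results hold for uniform spanning trees \cite{BCK21,SW}; see \cite{Cro07} for general theory and \cite{ACK} for a survey.

The correct powers of $\log\log t$ are rarely known. The upper envelope has been found for random recursive gaskets and for the Bouchaud trap model (see \cite{ACK}). For the lower envelope, Shiraishi and Watanabe \cite[Section 5]{SW} pointed out that the exponent had not been found even for critical Galton--Watson trees.

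This paper concerns one-dimensional critical long-range percolation (LRP). Fan, Huang and Kumagai \cite[Theorem 2.9]{FHK} recently proved that its heat kernel and exit times fluctuate, in both directions, by at least some power of $\log\log$. We find the exact envelopes, for all values of the parameter (Theorem \ref{main}). The main new steps are the following.
\begin{itemize}
\item[(1)] The volume of a resistance ball has an exponential upper tail (Proposition \ref{volume}). Only a polynomial bound was known. A resistance ball need not be connected, so we combine Peierls estimates over a rapidly growing sequence of scales.
\item[(2)] We give a lower bound for the exit time from a resistance ball of a general graph, which assumes nothing about the resistance to the complement of the ball (Theorem \ref{exit}). That resistance can be unusually small in LRP, and the usual estimates then lose a power of $\log\log$.
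\item[(3)] The smallest values of the heat kernel are not explained by large volume alone. We construct a tree of long edges that increases the volume by a factor $K$ and also spreads the current from the origin over $K$ branches, with probability at least $e^{-CK}$. This gives the exponent $1$, while the volume bound gives only $\delta/(1+\delta)$. A Peierls estimate shows that $1$ is optimal.
\end{itemize}

Section \ref{s2} states the results, first for general graphs and then for LRP. Section \ref{s3} contains the proofs for LRP, and Section \ref{s4} those for general graphs.

\section{Framework and main results}\label{s2}

\subsection{General theory}\label{s21}
Let $\mathcal G=(V,E)$ be an infinite, connected, locally finite graph with unit conductances and a marked vertex $0$. Put $\mu_x=\deg(x)$ and $\mu(U)=\sum_{x\in U}\mu_x$. Define
\[
\D(f)=\sum_{\langle x,y\rangle\in E}(f(x)-f(y))^2,\qquad
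R(U,U')^{-1}=\inf\{\D(f):f|_U=1,\ f|_{U'}=0\},
\]
with $R(U,U')=0$ when $U\cap U'\ne\emptyset$. We write $\D(f,g)$ for the bilinear form, and $\D_Q$, $R_Q$ for the same objects in the subgraph induced by $Q$. Recall that $R$ is a metric on $V$, that neighbours are at distance at most $1$, and that $|f(x)-f(y)|^2\le R(x,y)\D(f)$. Set
\[
B(x,r)=\{y:R(x,y)\le r\},\qquad \V(x,r)=\mu(B(x,r)).
\]
Let $X$ be the continuous-time simple random walk with jump rate one, with law $\mathbf P_x$ and expectation $\mathbf E_x$. Its heat kernel is $p_t(x,y)=\mathbf P_x[X_t=y]/\mu_y$, and $\tau_U$ is its exit time from $U$.

The first statement collects variants of standard estimates; compare \cite[Section 4]{BK06} and \cite{KM08}.

\begin{proposition}\label{basic}
Let $U\subset V$ be finite and $x\in U$.
\begin{itemize}
\item[(1)] Suppose that a probability measure $\nu\le\mu/v$ satisfies $|f(x)-\nu(f)|^2\le\rho\,\D(f)$ for all bounded $f$. Then $p_t(x,x)\le 2/v+\rho/t$.
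\item[(2)] If $0<\rho\le R(x,U^c)$ and $J\subset B(x,\rho/4)$, then
\[
\mathbf E_x[\tau_U]\ge\rho\mu(J)/2,\qquad \mathbf P_x[\tau_U>\rho\mu(J)/4]\ge1/20.
\]
\item[(3)] $p_{2t}(x,x)\ge\mathbf P_x[\tau_U>t]^2/\mu(U)$, and $\mathbf E_x[\tau_{B(x,r)}]\le(r+1)\V(x,r)$.
\end{itemize}
\end{proposition}

\begin{definition}
Fix $d>1$ and $\Gamma\ge1$. An \emph{$s$-cell} is a finite set $Q$ with $\mu(Q)\ge s^d$ and $R_Q(x,y)\le\Gamma s$ for all $x,y\in Q$. For finite $\Lambda\subset V$, let $M(\Lambda,s)$ be the largest number of disjoint $s$-cells meeting $\Lambda$. Let $N(\Lambda,s)$ be the smallest number of sets of $R$-diameter at most $s$ that cover $\Lambda$.
\end{definition}

\begin{theorem}\label{exit}
There is $c_0=c_0(d,\Gamma)\in(0,1)$ with the following property. Let $K\ge1$ and $r\ge K/c_0$, and assume that
\begin{itemize}
\item[(A1)] $\V(0,2r)\le\Gamma Kr^d$;
\item[(A2)] $N(\Lambda,\Gamma s)\le\Gamma(M(\Lambda,s)+K)$ for all $s\in[c_0r/K,r]$ and all finite connected $\Lambda\ni0$.
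\end{itemize}
Then $\mathbf E_0[\tau_{B(0,r)}]\ge c_0\,r^{1+d}K^{1-d}$.
\end{theorem}

\subsection{Long-range percolation}
Fix $\beta>0$. The $\beta$-LRP is the random graph on $\ZZ$ that contains all nearest-neighbour edges and, independently, each pair $\langle x,y\rangle$ with $|x-y|\ge2$ with probability
\[
p_{xy}=1-\exp\Big\{-\beta\int_x^{x+1}\!\!\int_y^{y+1}\frac{du\,dv}{|u-v|^2}\Big\}\asymp|x-y|^{-2}.
\]
Its edge set is denoted by $\omega$ and its law by $\PP$. Intervals are intervals of integers. Constants $c,C$, and those implicit in $\asymp$, depend only on $\beta$.

Graph distances in this model were studied by Ding and Sly \cite{DS} and by B\"aumler \cite{Bau}. Ding, Fan and Huang \cite{DFH} proved that the resistance grows polynomially. Fan and Huang \cite{FH} found the spectral dimension, with almost sure heat kernel bounds that are accurate up to powers of $\log t$. From this work we use only the following two estimates.

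\begin{theorem}[{\cite[Lemmas 3.2 and 3.3]{FH}, \cite[Theorem 1.1 and Corollary 1.2]{DFH}}]
There are $\delta=\delta(\beta)\in(0,1)$ and $q_0>0$ such that, for all $n,k\in\mathbb N$ and $\eps\in(0,1)$,
\begin{align}
\max_{x,y\in[0,n)}\EE\big[R_{[0,n)}(x,y)^k\big]&\le C(\beta,k)\,n^{\delta k},\label{R1}\\
\PP\big[R(0,[-n,n]^c)<\eps n^\delta\big]&\le C\eps^{q_0}.\label{R2}
\end{align}
\end{theorem}

Define the normalized quantities
\[
\widehat p_t(x)=t^{\frac1{1+\delta}}p_t(x,x),\qquad
\widehat\tau_r(x)=r^{-\frac{1+\delta}\delta}\mathbf E_x[\tau_{B(x,r)}],\qquad
\widehat V_r(x)=r^{-\frac1\delta}\V(x,r).
\]
The argument $x$ is omitted when $x=0$. Our main result is the following.

\begin{theorem}\label{main}
For every $\beta>0$ there are deterministic constants $\kappa_1,\dots,\kappa_6\in(0,\infty)$ such that, $\PP$-a.s., for all $x\in\ZZ$,
\begin{align*}
\liminf_{t\to\infty}\,(\log\log t)\,\widehat p_t(x)&=\kappa_1,&
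\limsup_{t\to\infty}\frac{\widehat p_t(x)}{(\log\log t)^{\frac{1-\delta}{1+\delta}}}&=\kappa_2,\\
\liminf_{r\to\infty}\,(\log\log r)^{\frac{1-\delta}\delta}\,\widehat\tau_r(x)&=\kappa_3,&
\limsup_{r\to\infty}\frac{\widehat\tau_r(x)}{\log\log r}&=\kappa_4,\\
\liminf_{r\to\infty}\,(\log\log r)^{\frac{1-\delta}\delta}\,\widehat V_r(x)&=\kappa_5,&
\limsup_{r\to\infty}\frac{\widehat V_r(x)}{\log\log r}&=\kappa_6.
\end{align*}
\end{theorem}

The next theorem replaces the polynomial tails of \cite[Theorem 2.9(1)]{FHK} by optimal ones.

\begin{theorem}\label{tails}
For every $\beta>0$ there are $c,C>0$ such that, uniformly for $C\le\lambda\le u^c$,
\begin{align*}
-\log\PP[\widehat p_u\le1/\lambda]&\asymp\lambda,&-\log\PP[\widehat p_u\ge\lambda]&\asymp\lambda^{\frac{1+\delta}{1-\delta}},\\
-\log\PP[\widehat\tau_u\le1/\lambda]&\asymp\lambda^{\frac\delta{1-\delta}},&-\log\PP[\widehat\tau_u\ge\lambda]&\asymp\lambda,\\
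-\log\PP[\widehat V_u\le1/\lambda]&\asymp\lambda^{\frac\delta{1-\delta}},&-\log\PP[\widehat V_u\ge\lambda]&\asymp\lambda.
\end{align*}
\end{theorem}

\begin{remark}
(1) The exponents in \cite[Theorem 2.9]{FHK} are unspecified. The proofs there produce fluctuations of the sizes attached to $\kappa_2,\dots,\kappa_6$, with at most an arbitrarily small loss in the exponent; in particular, $\kappa_6>0$ follows from \cite[Proposition 3.2]{FHK}. For the lower envelope of the heat kernel they give an exponent of at most $\delta/(1+\delta)$.

(2) In the converse direction, \cite[Lemma 3.16]{FHK} yields $\kappa_2<\infty$ and $\kappa_5>0$ up to an arbitrarily small loss in the exponent. To our knowledge, the previous bounds corresponding to $\kappa_1,\kappa_3>0$ and $\kappa_4,\kappa_6<\infty$ had powers of $\log$ in place of powers of $\log\log$.

(3) We do not identify the values of the $\kappa_i$.
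\end{remark}

\section{Proof of Theorems \ref{main} and \ref{tails}}\label{s3}

For a finite interval $I$ let
\[
\Delta(I)=\max_{x,y\in I,\ x\le y}R_{[x,y]}(x,y).
\]
This quantity increases with $I$, dominates $R_I$ and hence $R$ on $I$, and satisfies
\begin{equation}\label{subadd}
\Delta(I\cup I')\le\Delta(I)+\Delta(I')+1\quad\text{for adjacent }I,I'.
\end{equation}
The \emph{blocks} at scale $\ell\in\mathbb N$ are the intervals $Q_i=[i\ell,(i+1)\ell)$. We identify $Q_i$ with $i$, and write $Q_S=\bigcup_{i\in S}Q_i$.

Both theorems follow from two propositions. The first bounds the fluctuations.

\begin{proposition}\label{upper}
For $1\le K\le cu$, with probability at least $1-Ce^{-K}$,
\[
cK^{-1}\le\widehat p_u\le CK^{\frac{1-\delta}{1+\delta}},\qquad
cK^{-\frac{1-\delta}\delta}\le\widehat\tau_u\le CK,\qquad
cK^{-\frac{1-\delta}\delta}\le\widehat V_u\le CK.
\]
\end{proposition}

The second produces them. In its statement, $C_0$ is the constant of Lemma \ref{diam}(4).

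\begin{proposition}\label{lower}
Let $K\ge C$ be a power of two, let $\ell^\delta\ge K^2$ and $0\le a\le\ell/2$, and put $W_*=[-3K\ell,3K\ell)$. There are events $E^+$ and $E^-$, each of probability at least $e^{-CK}$, which depend only on pairs that meet $W_*$ and are not contained in $[-a,0)$, and which have the following property. If
\begin{equation}\label{side}
\Delta([-a,0])\le\ell^\delta/K\qquad\text{and}\qquad\mu(W_*)\le C_0K\ell,
\end{equation}
then for every $x\in[-a,0]$:
\begin{itemize}
\item[(1)] on $E^+$, for $t\ge\ell^{1+\delta}$ and $r\ge C\ell^\delta$,
\[
p_t(x,x)\le C/(K\ell),\qquad\mathbf E_x[\tau_{B(x,r)}]\ge cK\ell^{1+\delta},\qquad\V(x,r)\ge K\ell;
\]
\item[(2)] on $E^-$, for $t\le cK^2\ell^{1+\delta}$ and $r\le cK\ell^\delta$,
\[
p_t(x,x)\ge c/(K\ell),\qquad\mathbf E_x[\tau_{B(x,r)}]\le CK^2\ell^{1+\delta},\qquad\V(x,r)\le CK\ell.
\]
\end{itemize}
\end{proposition}

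Subsections \ref{s31}--\ref{s34} prove Proposition \ref{upper}, and Subsection \ref{s35} proves Proposition \ref{lower}. The theorems are deduced in Subsection \ref{s36}.

\subsection{Estimates for the resistance and degrees}\label{s31}
The greedy partition in the next lemma follows \cite[Section 6]{Bau} and \cite[Lemma 3.10]{FHK}. Part (3) is the endpoint case of \cite[Proposition 3.5]{FHK}.

\begin{lemma}\label{diam}
There are constants $C,C_0,D$ such that the following hold at every scale $\ell$.
\begin{itemize}
\item[(1)] $\EE[\Delta(I)]\le C|I|^\delta$.
\item[(2)] $Q_i$ can be split into $\chi_i$ intervals, each with $\Delta\le D\ell^\delta$. Here the $\chi_i$ are i.i.d., $\chi_i$ depends only on the edges inside $Q_i$, and $\EE[e^{\chi_i}]\le e^2$.
\item[(3)] $\PP[\Delta(I)>CK^{1-\delta}|I|^\delta]\le e^{-K}$ for all $K\ge1$.
\item[(4)] $\EE[\exp(\mu(Q_S)/\ell)]\le e^{C|S|}$ for finite $S$, and $\PP[\mu(I)>C_0|I|/6]\le e^{-|I|}$.
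\end{itemize}
\end{lemma}

\begin{proof}
(1) Every subinterval of $[0,2^n]$ is a concatenation of intervals $[j2^l,(j+1)2^l]$, with at most two of each length. By \eqref{R1} with a fixed $k>1/\delta$, the largest end-to-end internal resistance among those of length $2^l$ has mean at most $C2^{(n-l)/k}2^{l\delta}$. Sum over $l\le n$.

(2) Choose $D$ with $\PP[\Delta(Q_i)>D\ell^\delta]\le e^{-2}$. Let $z_0=i\ell$, and let $z_{j+1}$ be the first $z>z_j$ with $\Delta([z_j,z])>D\ell^\delta$. Use the nonempty pieces $[z_j,z_{j+1})\cap Q_i$. Given $z_0,\dots,z_j$, the edges inside $[z_j,\infty)$ have their original law. By monotonicity of $\Delta$, the conditional probability of $z_{j+1}\in Q_i$ is at most $e^{-2}$. Thus $\PP[\chi_i>j]\le e^{-2j}$.

(3) Let $n=\lceil K\rceil$. If $n>|I|$, use $\Delta(I)\le|I|$. Otherwise, after a translation, cover $I$ by $n$ blocks of scale $\ell=\lceil|I|/n\rceil$. By \eqref{subadd}, $\Delta(I)\le(D+1)\ell^\delta\sum_i\chi_i$, and $\PP[\sum_i\chi_i>3n]\le e^{-n}$.

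(4) The number of edges meeting $Q_S$ is at least $\mu(Q_S)/2$. It is a sum of independent Bernoulli variables with mean at most $C\ell|S|$. This gives the first bound, and its case $\ell=1$ gives the second.
\end{proof}

\begin{lemma}\label{bump}
There is $q_1>0$ with the following property. Let $\eps\in(0,1)$, $n\in\mathbb N$, and let $J$ be an interval with $|J|\le\eps n$. With probability at least $1-C\eps^{q_1}$ there is $\psi:\ZZ\to[0,1]$ that equals $1$ on $J$, vanishes at distance more than $n$ from $J$, and has $\D(\psi)\le4\eps^{-\delta/2}n^{-\delta}$.
\end{lemma}

\begin{proof}
Fix $x\in J$ and let $\rho=\eps^{\delta/2}n^\delta$. By \eqref{R2} and Lemma \ref{diam}(1), with the stated probability $R(x,[x-n,x+n]^c)\ge\rho$ and $\Delta(J)\le\rho/4$. The equilibrium potential $h$ for this resistance has $\D(h)\le1/\rho$, so $h\ge1/2$ on $J$. Take $\psi=\min(2h,1)$.
\end{proof}

\subsection{Good blocks and clusters of bad blocks}\label{s32}
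Fix a scale $\ell$. Let $\mathbf G$ be the graph on blocks in which $i$ and $j$ are adjacent if an edge of $\omega$ joins $Q_i$ to $Q_j$. We first set up a count of forests in $\mathbf G$, in the spirit of the counts of connected sets in \cite{DS} and \cite[Section 3]{Bau}.

For $|i-j|\ge2$, let $\pi_{ij}=\sum_{x\in Q_i,y\in Q_j}p_{xy}$, and let $e_{ij}$ be a random pair equal to $\langle x,y\rangle$ with probability $p_{xy}/\pi_{ij}$. Each of its endpoints takes any given value with probability at most $C/\ell$. For $|i-j|=1$, let $\pi_{ij}=1$ and let $e_{ij}$ be the nearest-neighbour edge between the two blocks. The $e_{ij}$ are independent of each other and of $\omega$. Fix $\pi_*\ge2$, independent of $\ell$, with $\sum_j\pi_{ij}\le\pi_*$.

A \emph{forest rooted at} a finite set $\X$ is a finite forest $T$ on blocks that contains $\X$ and has exactly one element of $\X$ in each tree. Write $|T|$ for its number of vertices, $m_i$ for the number of children of $i$, and $\pi(T)$ for the product of $\pi_{ij}$ over its edges. Let $\omega_T$ be $\omega$ together with the $e_{ij}$, $ij\in E(T)$. Summing over the pairs that may realize the edges of $T$ gives, for every $\Xi\ge0$,
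\begin{equation}\label{palm}
\EE[\mathbf 1_{T\subset\mathbf G}\,\Xi(\omega)]\le\pi(T)\,\EE[\Xi(\omega_T)].
\end{equation}
Moreover, if $z,\phi>0$ and $\alpha(\cdot)\ge0$ satisfy $z\sum_{m\ge0}\alpha(m)(\pi_*\phi)^m/m!\le\phi$, then
\begin{equation}\label{forest}
\sum_{T\text{ rooted at }\X}\pi(T)\,z^{|T|}\prod_{i\in T\setminus\X}\alpha(m_i)\le(ze^{\pi_*\phi})^{|\X|}.
\end{equation}
To see this, drop the requirement that different subtrees be disjoint. By induction on the height, the trees descending from a given non-root vertex have total weight at most $\phi$, because a set of $m$ children contributes at most $(\pi_*\phi)^m/m!$.

\begin{lemma}\label{animal}
There is a constant $C_1$ such that, with probability at least $1-e^{-K}$, every finite connected set $S\ni0$ in $\mathbf G$ satisfies $\sum_{i\in S}\chi_i\le C_1|S|+K$.
\end{lemma}

\begin{proof}
The $\chi_i$ are not affected by the edges $e_{ij}$. Apply \eqref{palm} and \eqref{forest} with $\X=\{0\}$, $\alpha\equiv1$, $\phi=1/\pi_*$ and $z=1/(e\pi_*)$. We get $\EE\sum_T\mathbf 1_{T\subset\mathbf G}\prod_{i\in T}(ze^{\chi_i-2})\le1$. Now use Markov's inequality.
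\end{proof}

For $j\ne i$, let $\partial_jQ_i$ be the set of vertices of $Q_i$ with a neighbour in $Q_j$. Condition (G2) below plays the role of the very good intervals of \cite{DFH}.

\begin{definition}
Let $A\ge1$. The block $i$ is \emph{good} if the following hold, and \emph{bad} otherwise.
\begin{itemize}
\item[(G1)] Its degree in $\mathbf G$ is at most $A$.
\item[(G2)] For every $S\subset\ZZ\setminus\{i\}$ there is $\varphi:Q_i\to[0,1]$ with $\D_{Q_i}(\varphi)\le A\ell^{-\delta}$ that equals $1$ on $\partial_jQ_i$ for $j\in S$ and $0$ on $\partial_jQ_i$ for $j\notin S$.
\item[(G3)] Every $y\in Q_i$ lies in an interval $J\subset Q_i$ with $|J|\ge\ell A^{-2/\delta}$ and $\Delta(J)\le\ell^\delta/(36A)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{bad}
There is $q>0$ such that, if $1\le A\le\ell^\delta$ and $i$ has degree $m$ in the forest $T$, then
\[
\PP[i\text{ is bad in }\omega_T]\le C(m+1)^2A^{-q}.
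\]
\end{lemma}

\begin{proof}
We may assume that $i=0$ and that $A$ is large. For (G3), cover $Q_0$ by $O(A^{2/\delta})$ subintervals of length $\lceil\ell A^{-2/\delta}\rceil$. If this length is $1$ there is nothing to prove. Otherwise Lemma \ref{diam}(3) bounds the failure probability by $CA^{2/\delta}e^{-cA}$.

Let $I\subset Q_0$ be an interval of length at most $w$, with $u$ vertices of $Q_0$ to its left and $u'$ to its right. The events $\{I\cap\partial_jQ_0\ne\emptyset\}$, $j\ne0$, are independent. Their probabilities $P_j$ satisfy
\begin{equation}\label{ports}
P_{-1}\le\frac{Cw}{u+w},\qquad P_1\le\frac{Cw}{u'+w},\qquad\sum_{|j|\ge2}P_j\le\frac{C(m+1)w}\ell.
\end{equation}
Put $\eps=A^{-1/4}$ and $n=\lceil\eps\ell\rceil$. Apply \eqref{ports} to the windows $[an,(a+3)n)\cap Q_0$, $0\le a<\ell/n$, and sum over $a$. Outside an event of probability $C(m+1)^2\eps\log(1/\eps)$, no window meets two of the sets $\partial_jQ_0$. These sets are then at mutual distance greater than $2n$.

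Next, cut $Q_0$ into intervals of length $\lfloor\eps^2\ell\rfloor\ge1$, the last possibly shorter. Call such an interval marked if it meets some $\partial_jQ_0$. By \eqref{ports}, the number $\zeta$ of marked intervals has mean at most $C(m+1)\log(1/\eps)$. The marks are independent of the edges inside $Q_0$, and restriction to $Q_0$ does not increase energy. So Lemma \ref{bump} shows that, outside an event of probability $C(m+1)(\eps+\eps^{q_1})\log(1/\eps)$, we have $\zeta\le1/\eps$ and every marked $J$ has a function $\psi_J$ on $Q_0$ as in that lemma, with $\D_{Q_0}(\psi_J)\le4\eps^{-3/2}\ell^{-\delta}$.

Off these exceptional events, the degree of $0$ is at most $\zeta\le A$. Given $S$, let $\varphi$ be the maximum of the $\psi_J$ over the marked $J$ that meet $\bigcup_{j\in S}\partial_jQ_0$, and $\varphi=0$ if there are none. It has the required values, and its energy is at most $4\eps^{-5/2}\ell^{-\delta}\le A\ell^{-\delta}$.
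\end{proof}

Let $\C(i)$ consist of $i$ and all blocks joined to $i$ by a path in $\mathbf G$ whose interior vertices are bad. Then $j\in\C(i)$ if and only if $i\in\C(j)$. Put $\C(\X)=\bigcup_{i\in\X}\C(i)$.

Suppose that $\C(i)$ is finite, and let $S$ consist of $i$ and the bad blocks in $\C(i)$. All neighbours of $S$ belong to $\C(i)$. Define $f_i=1$ on $Q_S$ and $f_i=0$ outside $Q_{\C(i)}$. On each block of $\C(i)\setminus S$, let $f_i$ be the function given by (G2) for this $S$. Then $f_i$ is constant on every edge between different blocks, and so
\begin{equation}\label{test}
f_i=1\text{ on }Q_i,\qquad f_i=0\text{ off }Q_{\C(i)},\qquad\D(f_i)\le A\ell^{-\delta}|\C(i)|.
\end{equation}

\begin{lemma}\label{cluster}
There is a constant $C_2\ge1$ with the following property. Let $b,H\ge1$, $\vartheta\in(0,1)$ and $e^{C_2b/\vartheta}\le A\le\ell^\delta$. Let $\Phi(\omega,S)\ge0$ satisfy
\[
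\EE[\Phi(\omega\cup F,S)]\le Hb^{|S|}
\]
for every finite set $S$ of blocks and every deterministic set $F$ of at most $|S|$ pairs. Then, for every finite nonempty $\X$, the set $\C(\X)$ is a.s.\ finite and
\[
\EE\big[2^{|\C(\X)|}\,\Phi(\omega,\C(\X))^{1-\vartheta}\big]\le He^{C_2b|\X|}.
\]
\end{lemma}

\begin{proof}
For $T$ rooted at $\X$, let $\mathcal B_T$ be the event that every non-root vertex with a child is bad. Group the edges of $\omega_T$ according to the blocks containing their endpoints. The groups are independent, and each affects the goodness of at most two blocks. Finner's inequality \cite{Fin} says that $\PP[\bigcap_iE_i]\le\prod_i\PP[E_i]^{1/2}$ when each of a family of independent variables affects at most two of the events $E_i$. Together with Lemma \ref{bad}, it gives
\[
\PP[\omega_T\in\mathcal B_T]^\vartheta\le\prod_{i\in T\setminus\X}\alpha(m_i),\qquad\alpha(0)=1,\quad\alpha(m)=C(m+2)A^{-q\vartheta/2}\ \ (m\ge1).
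\]
By \eqref{palm} and H\"older's inequality,
\[
\EE\sum_T\mathbf 1_{\{T\subset\mathbf G\}\cap\mathcal B_T}\,2^{|T|}\,\Phi(\omega,V(T))^{1-\vartheta}\le H\sum_T\pi(T)(2b)^{|T|}\prod_{i\in T\setminus\X}\alpha(m_i).
\]
If $C_2$ is large, then \eqref{forest} applies with $z=2b$ and $\phi=4b$, and bounds the right side by $He^{C_2b|\X|}$.

Now explore $\C(\X)$ from $\X$, continuing only from roots and bad blocks. Each stage gives a forest $T\subset\mathbf G$ for which $\mathcal B_T$ holds. The case $\Phi\equiv1$ of the last display shows that the exploration stops. Its final forest spans $\C(\X)$, which proves the lemma.
\end{proof}

\subsection{The upper tail of the volume}\label{s33}

\begin{proposition}\label{volume}
For all $r,K\ge1$, $\ \PP[\V(0,r)>CKr^{1/\delta}]\le Ce^{-K}$.
\end{proposition}

By \eqref{test}, at a scale with $\ell^\delta\gg r$, a point of $B(0,r)$ lies either in the cluster of the origin or in a very large cluster. We use this alternative at a sequence of scales. The long edges used to locate a cluster at one scale become additional centres of the ball at the next smaller scale.

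\begin{proof}
Let $a_0$ be a large constant, and define
\[
a_{k+1}=2C_2e^{5a_k},\qquad A_k=e^{a_{k+1}^2},\qquad\vartheta_k=2^{-k-2},\qquad\theta_k=\prod_{j<k}(1-\vartheta_j)\ge\tfrac12.
\]
Let $\ell_k$ be the smallest power of two with $\ell_k^\delta\ge rA_k^5$. \emph{Level $k$} refers to the scale $\ell_k$ and the threshold $A_k$. We have $\log(\ell_{k+1}/\ell_k)\le Ce^{10a_{k+1}}$. Hence, if $a_0$ is large enough, for all $k\ge0$,
\begin{equation}\label{tower}
a_{k+1}\ge2^{k+1},\qquad\frac{\ell_{k+1}}{\ell_k}\,e^{a_{k+1}}\le2^{A_k},\qquad A_k^4\ge4a_{k+2}.
\end{equation}
For a finite nonempty set $Z\subset\ZZ$ and a finite set $S$ of blocks of some level, put
\[
Y(Z,S)=\ell_0^{-1}\mu\big(\{y\in Q_S:R(y,Z)\le r\}\big).
\]
We prove by induction on $k$ that, for all deterministic $Z$ and all deterministic $S$ of level $k$,
\begin{equation}\label{claim}
\EE[e^{\theta_kY(Z,S)}]\le e^{a_k(|Z|+|S|)}.
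\end{equation}
The case $k=0$ follows from Lemma \ref{diam}(4). Assume \eqref{claim} at level $k$, and form all clusters at that level.

\emph{Step 1: the volume in a union of clusters.} Let $F$ be a set of at most $|S|$ pairs, and let $Z_F$ be $Z$ together with their endpoints. Then
\[
R^{\omega\cup F}(y,Z)\ge R^{\omega\cup F}(y,Z_F)=R^\omega(y,Z_F),
\]
so $Y^{\omega\cup F}(Z,S)\le Y^\omega(Z_F,S)+2|S|$. By \eqref{claim}, the function $\Phi=e^{\theta_kY(Z,S)}$ satisfies the hypothesis of Lemma \ref{cluster} with $H=e^{a_k|Z|}$ and $b=e^{5a_k}$. The first inequality in \eqref{tower} allows the choice $\vartheta=\vartheta_k$. Therefore
\begin{equation}\label{star}
\EE\big[2^{|\C(\X)|}e^{\theta_{k+1}Y(Z,\C(\X))}\big]\le e^{\frac12a_{k+1}(|Z|+|\X|)}.
\end{equation}

\emph{Step 2: few roots suffice.} Let $S$ be a set of blocks of level $k+1$. Let $S'$ be the set of blocks of level $k$ inside $Q_S$, and let $Z'$ be the set of blocks of level $k$ that meet $Z$. Suppose that $i\in S'$ contains a point $y$ with $R(y,Z)\le r$, and that $i\notin\C(Z')$. Then $f_i$ vanishes on $Z$, and \eqref{test} gives
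\[
|\C(i)|\ge\ell_k^\delta/(rA_k)\ge A_k^4.
\]
For a connected component $\mathcal K$ of the set of bad blocks, let $\overline{\mathcal K}$ be $\mathcal K$ together with its neighbours. If $i$ is bad, then $\C(i)$ is such a set. If $i$ is good, then by (G1) $\C(i)$ is the union of $\{i\}$ and at most $A_k$ sets, each of which is a singleton or a set $\overline{\mathcal K}\ni i$. In both cases $i\in\overline{\mathcal K}$ for some $\mathcal K$ with $|\overline{\mathcal K}|\ge A_k^2$.

Choose one element of $\overline{\mathcal K}\cap S'$ for each $\mathcal K$ such that $|\overline{\mathcal K}|\ge A_k^2$ and this intersection is nonempty. Let $\X\subset S'$ be the set of chosen elements. Then $\C(\X)$ contains all these sets $\overline{\mathcal K}$. By (G1), no block belongs to more than $A_k$ of them. Consequently
\[
|\C(Z'\cup\X)|\ge A_k|\X|\qquad\text{and}\qquad Y(Z,S)\le Y(Z,\C(Z'\cup\X)).
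\]
Sum over the possible values of $\X$, and use \eqref{star} and \eqref{tower}:
\begin{align*}
\EE[e^{\theta_{k+1}Y(Z,S)}]&\le\sum_{\X\subset S'}2^{-A_k|\X|}e^{a_{k+1}(|Z|+|\X|)}\\
&=e^{a_{k+1}|Z|}\big(1+2^{-A_k}e^{a_{k+1}}\big)^{|S|\ell_{k+1}/\ell_k}\le e^{a_{k+1}|Z|+|S|}.
\end{align*}
This completes the induction. In particular, \eqref{star} holds at every level.

\emph{Step 3: conclusion.} We may assume that $K\ge a_1$. Choose $k$ with $a_{k+1}\le K<a_{k+2}$. At level $k$, \eqref{star} gives
\[
\EE\big[2^{|\C(0)|}e^{Y(\{0\},\C(0))/2}\big]\le e^K.
\]
By \eqref{tower}, with probability at least $1-2e^{-K}$ we have both $|\C(0)|<A_k^4$ and $Y(\{0\},\C(0))\le4K$. The first inequality and \eqref{test} imply $B(0,r)\subset Q_{\C(0)}$. The second then gives $\V(0,r)\le4K\ell_0\le CKr^{1/\delta}$.
\end{proof}

\subsection{Proof of Proposition \ref{upper}}\label{s34}
It suffices to treat the six inequalities separately. We write $r$ or $t$ for $u$.

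\emph{Upper bounds for the volume and the exit time.} These follow from Propositions \ref{volume} and \ref{basic}(3).

\emph{Lower bound for the volume.} Let $n=\lfloor(r/(CK^{1-\delta}))^{1/\delta}\rfloor\ge1$. By Lemma \ref{diam}(3), $[0,n)\subset B(0,r)$ with probability at least $1-e^{-K}$, and then $\V(0,r)\ge n$.

\emph{Upper bound for the heat kernel.} Let $n=\lceil(tK^{\delta-1})^{1/(1+\delta)}\rceil$. Apply Proposition \ref{basic}(1) with $\nu$ uniform on $[0,n)$, $v=n$ and $\rho=\Delta([0,n))$. With probability at least $1-e^{-K}$ we get
\[
p_t(0,0)\le2/n+CK^{1-\delta}n^\delta/t\le C/n.
\]

\emph{Lower bound for the heat kernel.} By Lemma \ref{diam}(4), the function $\Phi=\exp(\mu(Q_S)/\ell)$ satisfies the hypothesis of Lemma \ref{cluster} with $H=1$ and a constant $b$. Take $\vartheta=1/2$ and $A=e^{2C_2b}$, and let $\ell^\delta\ge9A$. For $U=Q_{\C(0)}$ the lemma gives
\[
\PP[\mu(U)>2K\ell]\le Ce^{-K}.
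\]
The function $f_0$ of \eqref{test} changes by at most $(A\ell^{-\delta})^{1/2}\le1/3$ across any edge. So, before leaving $U$, the walk from $0$ visits a point $y$ with $f_0(y)\in[1/3,2/3]$.

Any such $y$ lies in a good block $Q_j\subset U$. The function $\min(3f_0,3-3f_0,1)\mathbf 1_{Q_j}$ equals $1$ at $y$, and vanishes at all vertices of $Q_j$ that have a neighbour outside $Q_j$. Its energy is therefore at most $9A\ell^{-\delta}$, and $R(y,U^c)\ge\ell^\delta/(9A)$. Proposition \ref{basic}(2), with the interval $J$ from (G3), gives $\mathbf P_y[\tau_U>c\ell^{1+\delta}]\ge1/20$. By the strong Markov property the same bound holds under $\mathbf P_0$.

Choose $\ell\asymp t^{1/(1+\delta)}$ with $c\ell^{1+\delta}\ge t$ and $\ell^\delta\ge9A$. When $\mu(U)\le2K\ell$, Proposition \ref{basic}(3) yields $p_t(0,0)\ge p_{2t}(0,0)\ge1/(800K\ell)$.

\emph{Lower bound for the exit time.} We apply Theorem \ref{exit} with $d=1/\delta$ and a large constant $\Gamma$. Proposition \ref{volume} gives (A1).

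For $s\ge1$, let $\ell$ be the power of two in $[s^d,2s^d)$. Suppose that the conclusion of Lemma \ref{animal} holds at scale $\ell$ with $2K$ in place of $K$. Let $\Lambda\ni0$ be finite and connected, and let $S$ be the set of blocks that it meets. Then $S$ is connected, so
\[
N(\Lambda,2Ds)\le\sum_{i\in S}\chi_i\le C_1|S|+2K.
\]
If $|S|\ge K$, then at least half of the blocks in $S$ have $\chi_i\le2C_1+4$. By \eqref{subadd}, these blocks are $s$-cells provided that $\Gamma\ge2(2C_1+4)(D+1)$. Thus $|S|\le2M(\Lambda,s)+K$ in all cases, and the inequality in (A2) follows.

The range $s\in[c_0r/K,r]$ involves at most $C(1+\log K)$ values of $\ell$. So (A2) fails with probability at most $C(1+\log K)e^{-2K}\le Ce^{-K}$. Theorem \ref{exit} now gives $\widehat\tau_r\ge c_0K^{1-1/\delta}$. \qed

\subsection{Proof of Proposition \ref{lower}}\label{s35}
We build on three devices from \cite[Proposition 3.3, Lemmas 3.11 and 3.12]{FHK}: suppressing long edges, joining blocks hierarchically, and adding buffers. Our tree differs from the one there in having edge-disjoint junctions whose resistance decreases geometrically towards the root. This is what gives the heat kernel bound on $E^+$.

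By Lemmas \ref{diam}(1) and \ref{bump}, we can fix $\eps_0>0$ and $\Gamma_0\ge1$ with the following two properties. First, $\PP[\Delta(I)>\Gamma_0|I|^\delta]\le1/4$ for every interval $I$. Second, if $\ell\ge1/\eps_0$, then each block is \emph{resistive} with probability at least $1/2$. Here $Q_i$ is called resistive if $\Delta(Q_i)\le\Gamma_0\ell^\delta$ and some $\varphi_i$ with $\D_{Q_i}(\varphi_i)\le\Gamma_0\ell^{-\delta}$ equals $1$ on the first $\lceil\eps_0\ell\rceil$ vertices of $Q_i$ and $0$ on the last $\lceil\eps_0\ell\rceil$.

Let $S$ be an interval of blocks, and let $W$ be the union of $Q_S$ and $L$ further blocks on each side. Let $E(S,L)$ be the event that:
\begin{itemize}
\item the $2L$ added blocks are resistive;
\item every edge longer than $\eps_0\ell$ that meets $W$ is contained in a single block or in $Q_S$.
\end{itemize}
The two requirements are independent and involve no pair inside $Q_S$. Since $-\log(1-p_{xy})\le C|x-y|^{-2}$ for $|x-y|\ge2$, we have
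\[
\PP[E(S,L)]\ge e^{-C(|S|+L)}.
\]
On $E(S,L)$, define $f=1$ on $Q_S$ and $f=0$ off $W$. On the $j$th added block $Q_i$ to the right of $Q_S$, let $f=(L-j+\varphi_i)/L$. On the left, do the same with $1-\varphi_i$. Then $f$ is constant on all edges between blocks, so
\begin{equation}\label{buffer}
R(Q_S,W^c)\ge L\ell^\delta/(2\Gamma_0)\qquad\text{on }E(S,L).
\end{equation}

\emph{The event $E^-$.} Let $E^-=E(\{-1,0\},K)\cap\{\Delta(Q_0)\le\Gamma_0\ell^\delta\}$, and put $\rho=K\ell^\delta/(2\Gamma_0)$. By \eqref{buffer}, $B(x,r)\subset W\subset W_*$ for $r<\rho$. With \eqref{side} and Proposition \ref{basic}(3), this gives the bounds on the volume and the exit time.

Let $J=[0,k\ell)$, where $k=\lfloor K/(24\Gamma_0^2)\rfloor$. By \eqref{subadd} and \eqref{side}, $J\subset B(x,\rho/4)$. Proposition \ref{basic}(2) gives $\mathbf P_x[\tau_W>cK^2\ell^{1+\delta}]\ge1/20$. The heat kernel bound follows from Proposition \ref{basic}(3) and the monotonicity of $t\mapsto p_t(x,x)$.

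\emph{The event $E^+$.} Label the complete binary tree with $K$ leaves by $0,\dots,2K-2$ in depth-first order. Let $l(v)$ be the height of $v$ above the leaves. The root is $0$, and a vertex $v$ of height $l\ge1$ has children $v+1$ and $v+2^l$. Let $J_v$ consist of the first $\lceil\ell\,4^{-l(v)/\delta}\rceil$ vertices of $Q_v$. Thus $J_v=Q_v$ for a leaf. Since $\ell^\delta\ge K^2\ge4^{l(v)}$, we have $|J_v|^\delta\le2\ell^\delta4^{-l(v)}$.

Put $S=\{-1,\dots,2K-2\}$ and $L=\lceil48\Gamma_0^2\rceil$. For large $K$ we have $W\subset W_*$. Let $E^+$ be the intersection of $E(S,L)$ with the following events:
\begin{itemize}
\item[(i)] $\Delta([-\ell,-a))\le\Gamma_0\ell^\delta$;
\item[(ii)] $\Delta(Q_v)\le\Gamma_0\ell^\delta$ and $\Delta(J_v)\le\Gamma_0|J_v|^\delta$, for each $v$;
\item[(iii)] an edge joins $J_v$ to $J_{v'}$, for each $v$ and each child $v'$ of $v$.
\end{itemize}
These events involve disjoint sets of pairs. Each of those in (i) and (ii) has probability at least $1/2$. An event in (iii) with $l(v)=l$ has probability at least
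\[
1-\exp\{-\beta4^{-l-1}16^{-l/\delta}\}\ge e^{-Cl}.
\]
There are $K2^{-l}$ vertices of height $l$, so $\PP[E^+]\ge e^{-CK}$.

On $E^+$, fix one edge for each event in (iii). Let $H_v$ be the graph induced by $J_v$, together with the chosen edge to its parent if $v\ne0$. The graphs $H_v$ are edge-disjoint, and $H_v$ has resistance diameter at most $3\Gamma_0\ell^\delta4^{-l(v)}$. Following the tree from the root gives $R(x,y)\le6\Gamma_0\ell^\delta$ for all $y\in Q_S$. Hence $W\subset B(x,C\ell^\delta)$, which proves the volume bound. By \eqref{buffer}, $R(x,W^c)\ge24\Gamma_0\ell^\delta$. Proposition \ref{basic}(2) with $J=Q_S$ then gives $\mathbf E_x[\tau_W]\ge cK\ell^{1+\delta}$, which proves the exit time bound.

Finally, let $\nu$ be uniform on the union of the $K$ leaf blocks. For $y$ in a leaf block, $|f(0)-f(y)|$ is at most the sum of the oscillations of $f$ on $H_v$, over the vertices $v$ on the path from the root to that leaf. The proportion of leaves below $v$ is $2^{l(v)}/K$. Averaging over $y$ and using the Cauchy--Schwarz inequality,
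\[
|f(0)-\nu(f)|\le\sum_v\frac{2^{l(v)}}K\Big(3\Gamma_0\ell^\delta4^{-l(v)}\D_{H_v}(f)\Big)^{1/2}\le\Big(\frac{6\Gamma_0\ell^\delta}K\,\D(f)\Big)^{1/2}.
\]
By \eqref{side}, we also have $|f(x)-f(0)|^2\le\ell^\delta\D(f)/K$. Proposition \ref{basic}(1) gives
\[
p_t(x,x)\le\frac2{K\ell}+\frac{C\ell^\delta}{Kt},
\]
which is at most $C/(K\ell)$ for $t\ge\ell^{1+\delta}$. \qed

\subsection{Proof of the main theorems}\label{s36}

\begin{proof}[Proof of Theorem \ref{tails}]
The upper bounds on the probabilities follow from Proposition \ref{upper}, with $K$ a small multiple of the stated power of $\lambda$.

For the lower bounds, use Proposition \ref{lower} with $a=x=0$ and with $K$ comparable to a large multiple of that power. By Lemma \ref{diam}(4), \eqref{side} fails with probability at most $e^{-K\ell}$, which is negligible compared with $e^{-CK}$. On $E^+$, take $\ell\asymp t^{1/(1+\delta)}$ or $\ell\asymp r^{1/\delta}$. This gives $\widehat p_t\le C/K$ and $\widehat\tau_r,\widehat V_r\ge cK$. On $E^-$, take $\ell\asymp(t/K^2)^{1/(1+\delta)}$ or $\ell\asymp(r/K)^{1/\delta}$. This gives $\widehat p_t\ge cK^{(1-\delta)/(1+\delta)}$ and $\widehat\tau_r,\widehat V_r\le CK^{-(1-\delta)/\delta}$. In each case $\ell^\delta\ge K^2$, provided that $C\le\lambda\le u^c$ with $c$ small.
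\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Denote by $\kappa_i(x)$ the six lower and upper limits, which are a priori random.

\emph{Step 1: the fluctuations are not larger.} Apply Proposition \ref{upper} with $u=2^n$ and $K=2\log n$, and use the Borel--Cantelli lemma. The functions $p_t(0,0)$, $\mathbf E_0[\tau_{B(0,r)}]$ and $\V(0,r)$ are monotone, so the resulting bounds extend to all large $t$ and $r$. Thus, a.s., $\kappa_1(0),\kappa_3(0),\kappa_5(0)>0$ and $\kappa_2(0),\kappa_4(0),\kappa_6(0)<\infty$.

\emph{Step 2: the fluctuations occur.} We separate the scales in the manner of \cite[Lemma 3.13]{FHK}. Let $\ell_n=2^{n^2}$, $u_n=2^{n^2+n}$ and $I_n=[-u_n,u_n]$. Choose powers of two $K_n\asymp\log n$ for which the probability bound in Proposition \ref{lower} is at least $1/n$. For large $n$, apply that proposition with $a=2u_{n-1}+1$, translated so that $[-a,0)$ becomes $I_{n-1}$. Call the resulting events $E_n^\pm$, and the translate of $W_*$ $W_n$.

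Since $u_{n-1}=2^{-n}\ell_n$, Lemma \ref{diam}(1) and (4) show that the translate of \eqref{side} fails with probability at most $CK_n2^{-\delta n}$. An edge joins $W_n$ to $I_n^c$ with probability at most $CK_n2^{-n}$. Both bounds are summable.

Let $\omega_n$ be obtained from $\omega$ by resampling all pairs not contained in $I_n$, independently for each $n$. The event $\{\omega_n\in E_n^+\}$ depends on $\omega$ only through pairs contained in $I_n$ but not in $I_{n-1}$. So these events are independent, and infinitely many of them occur a.s. For all large $n$, neither $\omega$ nor $\omega_n$ has an edge from $W_n$ to $I_n^c$, and then $\omega_n\in E_n^+$ is equivalent to $\omega\in E_n^+$. Hence $E_n^+$ occurs infinitely often, together with \eqref{side}. The same holds for $E_n^-$.

Evaluate the conclusions of Proposition \ref{lower} at the origin, at the extreme allowed values of $t$ and $r$. For these values $\log\log t\asymp\log\log r\asymp K_n$. The events $E_n^+$ give $\kappa_1(0)<\infty$ and $\kappa_4(0),\kappa_6(0)>0$. The events $E_n^-$ give $\kappa_2(0)>0$ and $\kappa_3(0),\kappa_5(0)<\infty$. By translation invariance, Steps 1 and 2 apply to all $x$.

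\emph{Step 3: the limits are deterministic.} Fix $x,y$ and put $h=R(x,y)$. The inclusion $B(x,r)\subset B(y,r+h)$ and its converse show that $\kappa_5$ and $\kappa_6$ agree at $x$ and $y$. The Green function of the walk killed at $y$ satisfies $g(x,\cdot)\le h$, so the strong Markov property gives
\[
\mathbf E_x[\tau_{B(x,r)}]\le\mathbf E_y[\tau_{B(y,r+h)}]+h\V(y,r+h).
\]
The last term is $O(r^{1/\delta}\log\log r)$, which is negligible. So $\kappa_3$ and $\kappa_4$ agree at $x$ and $y$ as well. By \eqref{energy} below,
\[
\Big|\frac{p_t(x,y)}{p_t(x,x)}-1\Big|^2\le\frac h{t\,p_t(x,x)}\longrightarrow0.
\]
By symmetry $p_t(x,x)/p_t(y,y)\to1$, which deals with $\kappa_1$ and $\kappa_2$. All six variables are therefore invariant under the shift. The shift is ergodic for $\PP$, so they are a.s.\ constant.
\end{proof}

\section{Proof of the results in Section \ref{s21}}\label{s4}

For finite $U$, let $g_U$ be the Green kernel, with respect to $\mu$, of the walk killed on leaving $U$. We use the standard facts
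\[
g_U(y,x)\le g_U(x,x)=R(x,U^c)=\D(g_U(x,\cdot)),\qquad\mathbf E_x[\tau_U]=\sum_yg_U(x,y)\mu_y.
\]

\subsection{Heat kernel estimates on graphs}

\begin{proof}[Proof of Proposition \ref{basic}]
(1) The spectral theorem and the inequality $\lambda e^{-2\lambda t}\le e^{-\lambda t}/t$ give
\begin{equation}\label{energy}
\D(p_t(x,\cdot))\le p_t(x,x)/t.
\end{equation}
For $f=p_t(x,\cdot)$ we have $\nu(f)\le1/v$. Hence
\[
f(x)\le1/v+(\rho f(x)/t)^{1/2}\le1/v+f(x)/2+\rho/(2t).
\]

(2) Put $\rho'=g_U(x,x)\ge\rho$. For $y\in J$ we have $|\rho'-g_U(x,y)|^2\le R(x,y)\rho'$, so $g_U(x,y)\ge\rho'/2$. The triangle inequality in the network with $U^c$ shorted gives $g_U(y,y)\le5\rho'/4$. Let $O\le\tau_U$ be the time spent in $J$ before $\tau_U$. Then
\[
\mathbf E_x[O]\ge\rho'\mu(J)/2,\qquad\sup_z\mathbf E_z[O]\le5\rho'\mu(J)/4.
\]
By the Markov property, $\mathbf E_x[O^2]\le2\mathbf E_x[O]\sup_z\mathbf E_z[O]\le5\mathbf E_x[O]^2$. Apply the Paley--Zygmund inequality.

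(3) The Cauchy--Schwarz inequality gives $\mathbf P_x[X_t\in U]^2\le\mu(U)p_{2t}(x,x)$. If $B(x,r)$ is finite, then some vertex outside it is adjacent to it, so $R(x,B(x,r)^c)\le r+1$.
\end{proof}

\subsection{Proof of Theorem \ref{exit}}
Write $\varrho=R(0,\cdot)$, and let $\overline\Lambda$ denote $\Lambda$ together with its neighbours. We first approximate $\varrho$ from below by a function of small energy.

\begin{lemma}\label{approx}
Let $\Lambda\ni0$ be finite and connected, and let $s\ge1$. There is $u:V\to\mathbb R$ such that $u\le\varrho$ on $V$, $u\ge\varrho-2s$ on $\overline\Lambda$, and $\D(u)\le6sN(\Lambda,s)$.
\end{lemma}

\begin{proof}
Let $h_y$ be the reproducing kernel at $y$ of the Hilbert space $\{f:f(0)=0,\ \D(f)<\infty\}$. Since $R(y,z)=\D(h_y-h_z)$, we have
\[
h_y(z)=\tfrac12\big(\varrho(y)+\varrho(z)-R(y,z)\big),\qquad\D(h_y)=\varrho(y).
\]
The triangle inequality gives $\varrho(z)-R(y,z)\le h_y(z)\le\varrho(z)$.

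Cover $\Lambda$ by $N=N(\Lambda,s)$ subsets of diameter at most $s$, and choose a point in each. Since $\Lambda$ is connected, we may choose and order the points so that $y_1=0$ and each later $y_j$ is within distance $2s+1\le3s$ of an earlier one. Let $u_j=\max_{i\le j}h_{y_i}$. Then $u=u_N$ has the two pointwise properties.

For $j\ge2$, the function $u_{j-1}\wedge h_{y_j}$ vanishes at $0$ and is at least $\varrho(y_j)-3s$ at $y_j$. So its energy is at least $\varrho(y_j)-6s$. The inequality $\D(f\vee h)+\D(f\wedge h)\le\D(f)+\D(h)$ now gives $\D(u_j)\le\D(u_{j-1})+6s$. Since $u_1=0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exit}]
Here constants depend only on $d$ and $\Gamma$, and $c_0$ is chosen last. The ball $B=B(0,r)$ is finite by (A1). Let $g=g_B(0,\cdot)$, so that $g\le r+1\le2r$. Suppose for a contradiction that
\[
\bar\tau:=\sum_yg(y)\mu_y\le c_0r^{1+d}K^{1-d}.
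\]
We follow the mean of $\varrho$ across the level sets of $g$, and show that it never reaches $r$.

\emph{Step 1: measures on the level sets.} For $x\notin B$ put $\nu(x)=\sum_{y\sim x}g(y)$. This is the exit distribution from $B$, so $g\le1$ at vertices adjacent to $B^c$. For $\gamma\ge1$ and $x\in B$, put
\[
\nu_\gamma(x)=\sum_{y\sim x}\big((g\wedge\gamma)(x)-(g\wedge\gamma)(y)\big).
\]
This is nonnegative because $g\wedge\gamma$ is superharmonic in $B$. Summation by parts gives, for every $u$,
\begin{equation}\label{parts}
\D(g\wedge\gamma,u)=\nu_\gamma(u)-\nu(u).
\end{equation}
Taking $u=1$ shows that $\nu_\gamma$ is a probability measure. Taking $u=g\wedge\gamma$ shows that $\D(g\wedge\gamma)\le\gamma$. The set $\Lambda_\gamma=\{0\}\cup\{g>\gamma\}$ is connected by the maximum principle, and $\nu_\gamma$ is supported on $\overline{\Lambda_\gamma}$. Finally, $\nu_{2r}$ is the unit mass at $0$.

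\emph{Step 2: covering the level sets.} Consider disjoint $s$-cells meeting $\{g>\gamma\}$. At most $2\bar\tau/(\gamma s^d)$ of them have $g\ge\gamma/2$ throughout. Each of the others has $\D_Q(g\wedge\gamma)\ge\gamma^2/(4\Gamma s)$, so there are at most $4\Gamma s/\gamma$ of those. By (A2), for $s\in[c_0r/K,r]$,
\begin{equation}\label{cover}
N(\Lambda_\gamma,\Gamma s)\le C\Big(K+\frac{\bar\tau}{\gamma s^d}+\frac s\gamma\Big).
\end{equation}
Let $\Lambda_0$ be the connected component of $0$ in $B$, so that $\nu$ is supported on $\overline{\Lambda_0}$. For $s=r/(8\Gamma)$, all $s$-cells meeting $\Lambda_0$ lie in $B(0,2r)$. So (A1) and (A2) give
\[
N(\Lambda_0,r/8)\le C_*K
\]
for some $C_*=C_*(d,\Gamma)\ge1$. Let $n$ be the smallest integer with $2^n\ge32C_*K$. For $0\le j\le n$ put
\[
\gamma_j=2^{1-j}r,\qquad s_j=c_0^{1/d}\,2^{j/2}\,r/K.
\]
If $c_0$ is small, then $\gamma_j\ge1$ and $1\le c_0r/K\le s_j\le r$ for all these $j$.

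\emph{Step 3: from one level to the next.} For $1\le j\le n$, let $u$ be given by Lemma \ref{approx} for the set $\Lambda_{\gamma_j}$ at precision $\Gamma s_j$. The function $g\wedge\gamma_{j-1}-g\wedge\gamma_j$ has energy at most $\gamma_{j-1}=2\gamma_j$. By \eqref{parts}, the Cauchy--Schwarz inequality and \eqref{cover},
\begin{align*}
\nu_{\gamma_j}(\varrho)-\nu_{\gamma_{j-1}}(\varrho)&\le\nu_{\gamma_j}(u)-\nu_{\gamma_{j-1}}(u)+2\Gamma s_j\le(2\gamma_j\D(u))^{1/2}+2\Gamma s_j\\
&\le C\big((\gamma_jKs_j)^{1/2}+(\bar\tau s_j^{1-d})^{1/2}+s_j\big)\\
&\le Cc_0^{1/(2d)}\,r\,\big(2^{-j/4}+2^{-j(d-1)/4}+2^{j/2}/K\big).
\end{align*}
Since $d>1$ and $2^n\le64C_*K$, summing over $j$ gives $\nu_{\gamma_n}(\varrho)\le Cc_0^{1/(2d)}r$. This is at most $r/4$ when $c_0$ is small.

\emph{Step 4: reaching the boundary.} Let $u$ be given by Lemma \ref{approx} for $\Lambda_0$ at precision $r/8$. Then $\D(u)\le C_*Kr$, and \eqref{parts} gives
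\[
\nu(\varrho)-\nu_{\gamma_n}(\varrho)\le(\gamma_nC_*Kr)^{1/2}+r/4\le r/2.
\]
Thus $\nu(\varrho)\le3r/4$. But $\nu$ is a probability measure on $B^c$, where $\varrho>r$. This contradiction proves the theorem.
\end{proof}

\end{document}
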